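\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\mathbf D}
\newcommand{\bO}{\mathbf O}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Zp}{\mathbf Z_{(p)}}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\Sp}{\mathcal S_p}
\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\hl}[2]{\lim\nolimits^{#1}_{#2}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ran}{Ran}
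\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Higher limits via invariant cochains and radical chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The obstructions to constructing and comparing maps out of a classifying
space lie in higher limits $\hl*\D F$, where $\D$ is an orbit category of a
group or of a fusion system. Grodal \cite[Thm.~1.1]{Gr} found a finite complex
that computes them. Let $G$ be a finite group, let $\cC$ be a collection of
$p$-subgroups closed under passage to $p$-radical overgroups, and let
$\bO_\cC$ be the category of transitive $G$-sets with isotropy in $\cC$. His
theorem says that
\begin{equation}\label{grodal}
\hl*{\bO_\cC}F\cong H^*_G(|\cC|;F)
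\end{equation}
for every functor $F\colon\bO_\cC^{\rm op}\to\Zp\text{-mod}$, the right side
being Bredon cohomology of the subgroup complex. Yal\c c\i n \cite{Ya} has
recently proved the corresponding formula for saturated fusion systems over
finite $p$-groups. In this paper we determine exactly when a formula of this
kind holds. We also show that, for the functors arising in homotopy theory,
the degrees that can contribute are bounded by the $p$-rank.

The right side of \eqref{grodal} makes sense for any small category $\D$ and
any commutative ring $R$. An \emph{$R\D$-module} is a functor
$F\colon\D^{\rm op}\to R\text{-mod}$. Its higher limits are the cohomology of
the complex $C^n(\D;F)=\prod_\sigma F(x_0)$, where $\sigma$ runs over the
chains $x_0\to\dots\to x_n$. Call a cochain $c$ \emph{invariant} if
$c(\sigma)=F(g_0)c(\sigma')$ for every isomorphism of chains
$(g_0,\dots,g_n)\colon\sigma\to\sigma'$. The invariant cochains form a
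subcomplex, whose cohomology we denote by $H^*_\inv(\D;F)$. After
normalization its $n$th term is
\[
\prod_{[\sigma]}F(x_0)^{\Aut(\sigma)},
\]
with one factor for each isomorphism class of chains of $n$ noninvertible
morphisms. For $\D=\bO_\cC$ this is the complex defining $H^*_G(|\cC|;F)$
(Remark~\ref{chains}). We therefore say that $\D$ \emph{satisfies Grodal's
formula over $R$} if the natural map $H^*_\inv(\D;F)\to\hl*\D F$ is an
isomorphism for every $R\D$-module $F$. The cohomological dimension $\cd_R\D$
is the supremum of the $n$ such that $\hl n\D F\ne0$ for some $F$.

\begin{theorem}\label{main}
Let $\D$ be a small category in which all automorphism groups are finite, and
let $R$ be a commutative ring. Consider the following conditions.
\begin{enumerate}
\item[(a)] $\cd_R\D<\infty$.
\item[(b)] For each object $x$, each prime $p$ not invertible in $R$, and each
$p$-subgroup $Q\le\Aut(x)$, the space $|x\dn\D|^Q$ is $\Fp$-acyclic.
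\item[(c)] $\D$ satisfies Grodal's formula over $R$.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)}, and {\rm(b)} is equivalent to {\rm(c)}. If
the chains of noninvertible morphisms in $\D$ have bounded length, all three
conditions are equivalent.
\end{theorem}

Thus, if the higher limits over $\D$ admit any model of finite length, they
are computed by Grodal's. In particular, for an arbitrary collection of
subgroups of a finite group and an arbitrary ring, \eqref{grodal} holds for
all $F$ exactly when $\cd_R\bO_\cC$ is finite.

For collections of $p$-subgroups the criterion can be made explicit. Let
$\Sp(W)$ be the poset of nontrivial $p$-subgroups of $W$. Call a $p$-subgroup
$P\le G$ \emph{homologically radical} if $|\Sp(N_G(P)/P)|$ is not
$\Fp$-acyclic, where the empty space counts as not acyclic. Such a subgroup
is $p$-radical, that is, $O_p(N_G(P)/P)=1$.

\begin{theorem}\label{groups}
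Let $\cC$ be a collection of $p$-subgroups of a finite group $G$. Then
$\bO_\cC$ satisfies Grodal's formula over $\Zp$ if and only if $\cC$ is closed
under passage to homologically radical overgroups. Otherwise
$\cd_{\Zp}\bO_\cC=\infty$.

If $\cC$ is closed in this sense and $\cC'\subseteq\cC$ is a collection, then
restriction $\hl*{\bO_\cC}F\to\hl*{\bO_{\cC'}}F$ is an isomorphism for all $F$
if and only if $\cC'$ contains every homologically radical member of $\cC$.
\end{theorem}

The preprint \cite{OA} announces a proof of the rational form of Quillen's
conjecture, which implies that every $p$-radical subgroup is homologically
radical. Granting this, Theorem~\ref{groups} shows that the closure hypothesis
in \eqref{grodal} is necessary. None of our proofs uses \cite{OA}.

\subsection*{Applications to fusion systems}
Saturated fusion systems over discrete $p$-toral groups \cite{BLO3} include
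those of finite groups, compact Lie groups and $p$-compact groups. Write
$\bO(\cF^c)$ and $\bO(\cF^{cr})$ for the orbit categories of $\cF$ on the
centric and on the centric radical subgroups.

\begin{theorem}\label{fusion}
\begin{enumerate}
\item Let $\cF$ be a saturated fusion system over a discrete $p$-toral group.
Then for every $\Zp\bO(\cF^c)$-module $F$,
\[
\hl*{\bO(\cF^c)}F\cong H^*_\inv(\bO(\cF^c);F)\cong H^*_\inv(\bO(\cF^{cr});F).
\]
The normalized complex computing the last group has finitely many factors.
\item Let $\cF$ be a fusion system over a finite $p$-group which is generated
by morphisms between centric subgroups. Then $\cF$ is saturated if and only if
$\bO(\cF^c)$ satisfies Grodal's formula over $\Zp$, if and only if
$\cd_{\Zp}\bO(\cF^c)<\infty$.
\end{enumerate}
\end{theorem}

\subsection*{Applications to vanishing}
Let $\rk P$ be the largest rank of an elementary abelian $p$-subgroup of $P$,
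and put
\[
r(P)=\begin{cases}\rk P&\text{if }p=2,\\ \rk P-1&\text{if $p$ is odd.}\end{cases}
\]

\begin{theorem}\label{vanishing}
Let $S\neq1$, and assume one of the following.
\begin{enumerate}
\item[(i)] $\D=\bO(\cF^c)$ for a saturated fusion system $\cF$ over the
discrete $p$-toral group $S$, and $F$ is any $\Zp\D$-module.
\item[(ii)] $\D=\bO_\cC$ is as in \eqref{grodal}, $S$ is a Sylow $p$-subgroup
of $G$, and $F$ is a $\Zp\D$-module such that $C_G(P)$ acts trivially on
$F(P)$ for all $P\in\cC$.
\end{enumerate}
Then
\[
\hl i\D F=0\qquad\text{for } i>r(S).
\]
If $F$ is concentrated on the conjugates of $P$, then $\hl i\D F=0$ for
$i>r(P)$.
\end{theorem}

The second bound is attained for every prime and every rank. The first is
attained in every rank for $p=2$, and is asymptotically optimal for $p=3$. For
$p\ge5$ we show only that it is within a factor of about two of the best bound
in terms of $\rk S$. See Examples~\ref{sharp} and~\ref{odd}. The proof
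replaces Grodal's complex by one indexed by radical chains
(Theorem~\ref{model}), and then bounds the length of a radical chain of outer
automorphisms of $P$ by $r(P)$ (Theorem~\ref{rank}). It does not use the
classification of finite simple groups.

\subsection*{Related work}
The closest results are those of Grodal \cite{Gr} and Yal\c c\i n \cite{Ya}.
The first isomorphism in Theorem~\ref{fusion}(1) is the main theorem of
\cite{Ya} when the $p$-group is finite. For orbit categories of finite groups,
an acyclicity condition of the kind in (b) is shown to be sufficient in
\cite[\S3]{Gr}; see also Jackowski--S\l omi\'nska \cite{JS}, and Symonds
\cite{Sy} for an approach through projective resolutions. The connection
between minimal collections and Quillen's conjecture is also pointed out in
\cite[\S3]{Gr}. Decomposing an EI-category along isomorphism classes of chains
is an idea of S\l omi\'nska \cite{Sl}. Lemma~\ref{smith} is the classical
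argument of Smith theory, and Lemma~\ref{split} is a variant of splitting
theorems of Webb \cite{We}, Bouc \cite{Bo} and Kropholler--Wall \cite{KW}.

That $\bO(\cF^c)$ has finite cohomological dimension, and that the limits of
a functor concentrated on one class depend only on its automorphism group and
its value, is due to Broto, Levi and Oliver \cite{BLO2,BLO3}, following
\cite{JMO}. Radical chains come from Dade \cite{Da}, and their maximal length
is Robinson's $p$-local rank \cite{Ro}. They are known to control the
vanishing of higher limits \cite[\S III.5]{AKO}, and Theorem~\ref{model} is a
chain-level form of this fact. Grodal's formula gives bounds in terms of
$\dim|\cC|$ and of the $p$-ranks of the groups $\Out_\cF(P)$. We know of no
earlier bound that is linear in $\rk S$. Theorem~\ref{vanishing} is the
counterpart, for the subgroup decomposition, of Oliver's rank bound for the
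centralizer decomposition \cite{Ol}.

\subsection*{Organization of the paper}
Section~\ref{prelim} collects facts on resolutions and Smith theory, and
Section~\ref{general} proves Theorem~\ref{main}. Section~\ref{orbit} treats a
class of categories that includes the $p$-orbit categories, and proves
Theorem~\ref{groups}. Section~\ref{fusionsec} deals with fusion systems. The
model indexed by radical chains is built in Section~\ref{steinberg}, and
Section~\ref{ranksec} proves Theorem~\ref{vanishing}.

\subsection*{Notation and conventions}
Spaces are simplicial sets and $|\cdot|$ is the nerve. A collection is a set
of subgroups closed under conjugation. The augmented chain complex of $X$ is
$\tilde C_*(X)$, and $\Sigma$ raises degrees by one. A complex is
\emph{contractible} if its identity map is null-homotopic. The Steinberg
complex of a finite group $W$ is $\St_*(W)=\tilde C_*(|\Sp(W)|;\Zp)$.

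\section{Preliminaries}\label{prelim}

\subsection{Resolutions}
For an object $x$ and a subgroup $H\le\Aut(x)$, the $R\D$-module
$R[H\backslash\D(-,x)]$ represents the functor $F\mapsto F(x)^H$. We call
direct sums of such modules \emph{permutation modules}.

\begin{lemma}\label{perm}
A bounded below complex $E$ of permutation modules is contractible if and only
if $E(x)^H$ is acyclic for every $x$ and every $H\le\Aut(x)$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. It says that $\Hom(L,E)$ is acyclic for
every permutation module $L$. A contraction can then be built one degree at a
time, as for a complex of projectives.
\end{proof}

\begin{lemma}\label{replace}
Let the complex $E$ have a finite, degreewise split filtration with quotients
$E^1,\dots,E^m$, and let $E^j$ be chain homotopy equivalent to $L^j$. Then $E$
is chain homotopy equivalent to a complex whose $n$th term is
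$\bigoplus_jL^j_n$.
\end{lemma}

\begin{proof}
A degreewise split extension is a mapping cone, and mapping cones are
invariant under chain homotopy equivalence. Now use induction on $m$.
\end{proof}

The group $\Aut(x)$ acts on the undercategory $x\dn\D$ by precomposition. Put
\[
B_n(x)=C_n(|x\dn\D|;R)=R\{x\to x_0\to\dots\to x_n\}.
\]
Then $B_n=\bigoplus_\sigma R[\D(-,x_0)]$ is a projective $R\D$-module. Since
$x\dn\D$ has an initial object, $B_*$ resolves the constant module, and
$\Hom(B_*,F)=C^*(\D;F)$.

Let $K_*(x)$ be the chain complex of the simplicial set whose $n$-simplices
are the isomorphism classes of chains of length $n$ in $x\dn\D$. There is a
projection $\pi\colon B_*\to K_*$. A map $B_n\to F$ factors through $\pi$
exactly when the corresponding cochain is invariant. Moreover
\[
K_n=\bigoplus_{[\sigma]}R[\Aut(\sigma)\backslash\D(-,x_0)]
\]
is a permutation module. The class of a chain is degenerate exactly when one
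of the maps $x_i\to x_{i+1}$ is invertible. This gives the normalized complex
described in the introduction.

\begin{remark}\label{chains}
Every chain in $\bO_\cC$ is isomorphic to a chain of projections
$G/H_0\to\dots\to G/H_n$, where $H_0\le\dots\le H_n$ is unique up to
conjugacy. Its automorphism group is $\bigl(\bigcap_iN_G(H_i)\bigr)/H_0$.
Hence the invariant cochains form the complex
$\bigl(\prod_{H_0\le\dots\le H_n}F(H_0)\bigr)^G$ of \cite{Gr}.
\end{remark}

\subsection{Smith theory}
Let $k$ be a field of characteristic $p$. Let $Q$ be a finite $p$-group, let
$Z\le Q$ be central of order $p$, and put $\nu=\sum_{z\in Z}z$. For a
$Q$-space $X$, inspection of the orbits of simplices gives
\begin{equation}\label{brauer}
C_*(X;k)^Z/\nu C_*(X;k)\cong C_*(X^Z;k),\qquad
\nu C_*(X;k)\cong C_*(X/Z,X^Z;k).
\end{equation}
The functors $M\mapsto M^Z/\nu M$ and $M\mapsto\nu M$, from $kQ$-modules to
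$k[Q/Z]$-modules, are additive. They therefore preserve chain homotopy
equivalences.

\begin{lemma}\label{smith}
Let $X$ be a $k$-acyclic $Q$-space such that $C_*(X;k)$ is chain homotopy
equivalent over $kQ$ to a bounded complex. Then $X^Q$ is $k$-acyclic.
\end{lemma}

\begin{proof}
We may assume $Q\ne1$ and choose $Z$ as above. By \eqref{brauer},
$H_n(X/Z,X^Z;k)=0$ for large $n$. As $Z$ acts freely away from $X^Z$, this
group equals $H_n(X_{hZ},BZ\times X^Z;k)$. So for large $n$,
\[
\bigoplus_{i\le n}H_i(X^Z;k)\cong H_n(BZ\times X^Z;k)\cong H_n(X_{hZ};k)
\cong H_n(BZ;k)\cong k.
\]
Hence $X^Z$ is $k$-acyclic. By \eqref{brauer} again, the $Q/Z$-space $X^Z$
satisfies the hypotheses, and we conclude by induction on $|Q|$.
\end{proof}

Let $\Z_R$ be the ring obtained from $\Z$ by inverting the primes that are
invertible in $R$.

\begin{lemma}\label{split}
Let $\Gamma$ be a finite group and $X$ a $\Z_R$-acyclic $\Gamma$-space. Then
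$\tilde C_*(X;R)$ is contractible over $R\Gamma$ if and only if $X^Q$ is
$\Fp$-acyclic for every prime $p$ not invertible in $R$ and every $p$-subgroup
$Q\le\Gamma$.
\end{lemma}

\begin{proof}
Suppose the complex is contractible. Tensor it with a residue field $k$ of $R$
of characteristic $p$. Applying $M\mapsto M^Z/\nu M$ repeatedly shows that
$\tilde C_*(X^Q;k)$ is contractible.

For the converse we may assume $R=\Z_R$. Put $E=\tilde C_*(X;R)$. Fix a prime
$p$ not invertible in $R$ and a Sylow $p$-subgroup $S\le\Gamma$. For $Q<S$ let
$X^{>Q}=\bigcup_{Q<Q'\le S}X^{Q'}$. This space is $\Fp$-acyclic by the
Mayer--Vietoris sequence, because intersections of the spaces $X^{Q'}$ are of
the same form. So $C_*(X^Q,X^{>Q};\Fp)$ is an acyclic, bounded below complex
of free $\Fp[N_S(Q)/Q]$-modules, and is contractible. Filter $X$ by the order
of the stabilizers in $S$. The filtration quotients of $E/pE$ are
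$\tilde C_*(X^S;\Fp)$ and sums of complexes induced from those just
considered. By Lemma~\ref{replace}, $E/pE$ is contractible over $\Fp S$.

Let $H\le S$. The complex $E^H$ is torsion free and $E^H/pE^H=(E/pE)^H$ is
acyclic, so $p$ acts invertibly on $H_*(E^H)$. On the other hand $|H|$ acts as
zero, since multiplication by $|H|$ on $E^H$ factors through $E$. Thus $E^H$
is acyclic, and $E$ is contractible over $RS$ by Lemma~\ref{perm}.

Summing the conjugates of a contraction over $\Gamma/S$ shows that
multiplication by $[\Gamma:S]$ on $E$ is null-homotopic over $R\Gamma$. So is
multiplication by $|\Gamma|$, since $E$ is contractible over $R$. As $p$
varies, these integers generate the unit ideal of $R$.
\end{proof}

\section{Higher limits over small categories}\label{general}

\begin{proposition}\label{local}
A small category $\D$ satisfies Grodal's formula over $R$ if and only if
$\tilde C_*(|x\dn\D|;R)$ is contractible over $R\Aut(x)$ for every object $x$.
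\end{proposition}

\begin{proof}
Let $E$ be the mapping cone of $\pi\colon B_*\to K_*$. The formula says that
$\Hom(E,F)$ is acyclic for all $F$. This is equivalent to the contractibility
of $E$, as one sees by taking for $F$ the cokernels of the differentials. By
Lemma~\ref{perm}, it holds exactly when each $B_*(x)\to K_*(x)$ is an
$\Aut(x)$-equivariant chain homotopy equivalence.

It remains to show that the augmentation $K_*(x)\to R$ is always such an
equivalence. The extra degeneracy
\[
[x\xrightarrow{u}x_0\to\dots\to x_n]\longmapsto
[x\xrightarrow{1}x\xrightarrow{u}x_0\to\dots\to x_n]
\]
contracts the augmented complex. It commutes with $g\in\Aut(x)$, because the
chains $x\xrightarrow{1}x\xrightarrow{ug}x_0\to\cdots$ and
$x\xrightarrow{g}x\xrightarrow{u}x_0\to\cdots$ are isomorphic in $x\dn\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each $|x\dn\D|$ is contractible, so (b) and (c) are equivalent by
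Proposition~\ref{local} and Lemma~\ref{split}.

Assume (a). The projective resolution $B_*$ is then chain homotopy equivalent
to a bounded complex. Evaluate at $x$ and tensor with a residue field $k$ of
characteristic $p$. It follows that $C_*(|x\dn\D|;k)$ is chain homotopy
equivalent over $k\Aut(x)$ to a bounded complex. Lemma~\ref{smith} now gives
(b).

Finally, if chains of noninvertible morphisms have bounded length, then the
normalized complex of invariant cochains is bounded, so (c) implies (a).
\end{proof}

A \emph{quotient} of $x$ by $Q\le\Aut(x)$ is a morphism $x\to x/Q$ which is
universal among the morphisms $f$ with $fg=f$ for all $g\in Q$. It is the same
thing as an initial object of $(x\dn\D)^Q$. Condition (b) therefore gives the
following.

\begin{corollary}\label{quot}
If $\D$ has finite automorphism groups and has quotients by all $p$-groups of
automorphisms, then $\D$ satisfies Grodal's formula over $\Zp$.
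\end{corollary}

\begin{example}
Let $G$ be a compact Lie group, and let $\mathcal R_p(G)$ be the homotopy
category of orbits $G/P$ with $P$ $p$-stubborn. It is equivalent to a finite
category, and the higher limits of a functor concentrated on $G/P$ agree with
those of a functor on the $p$-orbit category of the finite group $N_G(P)/P$
\cite[Prop.~1.6, Lemma~5.4]{JMO}. So $\cd_{\Zp}\mathcal R_p(G)<\infty$, and
Theorem~\ref{main} gives a finite model for all higher limits over
$\mathcal R_p(G)$.
\end{example}

\begin{remark}
The automorphism groups in Theorem~\ref{main} must be assumed finite. The
group $\Z$, viewed as a category, has cohomological dimension one, while its
normalized invariant cochains are concentrated in degree zero.
\end{remark}

\section{Higher limits over orbit categories}\label{orbit}

From now on the ground ring is $\Zp$. The following axioms let us treat groups
and fusion systems together.

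\begin{definition}
A category $\D$ is \emph{$p$-orbital} if it is equivalent to a finite category
and satisfies these conditions.
\begin{enumerate}
\item[(O1)] Every morphism is an epimorphism.
\item[(O2)] Quotients by $p$-groups of automorphisms exist.
\item[(O3)] For each noninvertible $f\colon x\to y$, the group
$\{g\in\Aut(x)\mid fg=f\}$ is a nontrivial $p$-group.
\end{enumerate}
An object $x$ is \emph{homologically radical} if $|\Sp(\Aut(x))|$ is not
$\Fp$-acyclic.
\end{definition}

By (O1) and finiteness, all endomorphisms in $\D$ are invertible. So chains of
noninvertible morphisms have bounded length, and every module has a finite
filtration whose quotients are each concentrated on one isomorphism class. For
a full subcategory $\D'$, let $\D'_+$ be the full subcategory of objects that
receive a morphism from an object of $\D'$. It is again $p$-orbital.

For an $\Aut(x)$-module $M$, put
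$\Ind_xM=M\otimes_{\Zp\Aut(x)}\Zp[\D(-,x)]$. Then
$\Hom(\Ind_xM,F)=\Hom_{\Aut(x)}(M,F(x))$.

\begin{lemma}\label{filter}
Let $\D$ be $p$-orbital. The normalized complex $K_*$ has a finite, degreewise
split filtration with one quotient for each isomorphism class $[x]$. This
quotient is chain homotopy equivalent to $\Ind_x\Sigma\St_*(\Aut(x))$.
\end{lemma}

\begin{proof}
By (O1), each $z\dn\D$ is a preorder. So $K_n(z)$ has as basis the strict
chains $[f_0]<\dots<[f_n]$ of isomorphism classes of morphisms out of $z$.
Order the isomorphism classes of objects linearly, compatibly with the
morphisms, and filter by the class of the target of $f_0$.

Let $Y_x$ be the poset of classes of noninvertible morphisms out of $x$. If
$f_0\colon z\to x$, then composition with $f_0$ identifies $Y_x$ with the
poset of classes above $[f_0]$. The class $[f_0]$ determines $f_0$ up to a
unique element of $\Aut(x)$. Hence the quotient belonging to $[x]$ is
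$\Ind_x\Sigma\tilde C_*(|Y_x|)$.

Define $\alpha\colon Y_x\to\Sp(\Aut(x))$ by $\alpha[f]=\{g\mid fg=f\}$, and
define $\beta$ in the other direction by $\beta(Q)=[x\to x/Q]$. These are
equivariant maps of posets, with $Q\le\alpha\beta(Q)$ and
$\beta\alpha[f]\le[f]$. So they are equivariant homotopy equivalences.
\end{proof}

\begin{theorem}\label{orbital}
Let $\D$ be $p$-orbital, and let $\D'$ be a full subcategory closed under
isomorphism.
\begin{enumerate}
\item $\D$ satisfies Grodal's formula. If $F$ is concentrated on the class of
$x$ and $W=\Aut(x)$, then
$\hl i\D F\cong H^{i-1}(\Hom_W(\St_*(W),F(x)))$.
\item Restriction $\hl*\D F\to\hl*{\D'}F$ is an isomorphism for all $F$ if and
only if $\D'$ contains every homologically radical object of $\D$.
\item $\cd_{\Zp}\D'<\infty$ if and only if $\D'$ contains every homologically
radical object of $\D'_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
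Part (1) follows from Corollary~\ref{quot} and Lemma~\ref{filter}. We note two
consequences. First, the module $F_x$ concentrated on the class of $x$ with
value $\Fp W$ satisfies
\begin{equation}\label{test}
\hl i\D F_x\cong\tilde H^{i-1}(|\Sp(W)|;\Fp).
\end{equation}
Second, if $x$ is not homologically radical, then every module concentrated on
its class has $\hl*\D=0$. Indeed, the finite complex $|\Sp(W)|$ is then
$\Zp$-acyclic. Its fixed points under a $p$-subgroup $Q\ne1$ are contractible
through $H\le HQ\ge Q$. So $\St_*(W)$ is contractible by Lemma~\ref{split}.

(2) If $x\notin\D'$ then $F_x$ restricts to zero, so the condition is
necessary by \eqref{test}. Assume that it holds. Then $\hl*\D$ vanishes on
every module that is zero on $\D'$. Let $\Ran$ be right Kan extension from
$\D'$ to $\D$. It preserves injectives and limits, and it does not change
values on $\D'$. Choose an injective resolution $I^*$ of $F|_{\D'}$. The
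cohomology modules of the cone of $F\to\Ran I^*$ are zero on $\D'$. The
hypercohomology spectral sequence therefore gives
\[
\hl*\D F\cong H^*(\hl{}\D\Ran I^*)=H^*(\hl{}{\D'}I^*)=\hl*{\D'}F.
\]

(3) We may assume $\D=\D'_+$. Every module on $\D'$ extends to $\D$, so the
condition is sufficient by (1) and (2).

Conversely, let $\cd_{\Zp}\D'<\infty$, and put $X_y=|y\dn\D'|$ for $y\in\D$.
The complex $C_*(X_y;\Fp)$ is obtained from the resolution $B_*$ for $\D'$ by
applying the additive functor $-\otimes_{\D'}\Fp[\D(y,-)]$. So it is
$\Aut(y)$-equivariantly chain homotopy equivalent to a bounded complex. For a
$p$-subgroup $Q\le\Aut(y)$ we have $X_y^Q\cong X_{y/Q}$. By Lemma~\ref{smith},
if $X_y$ is $\Fp$-acyclic then so is $X_{y/Q}$.

By (O2) and (O3), a noninvertible morphism out of $y$ factors through a
noninvertible quotient map $y\to y/Q$. Since chains have bounded length, every
object of $\D$ is obtained from an object of $\D'$ by finitely many such
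quotients. As $X_y$ is contractible for $y\in\D'$, all the $X_y$ are
$\Fp$-acyclic.

Hence $y\mapsto C_*(X_y;\Fp)$ is a projective resolution of the constant
$\Fp\D$-module. Mapping it into an $\Fp\D$-module $F$ gives $C^*(\D';F)$. Thus
$\hl*\D F_x=0$ for $x\notin\D'$, and by \eqref{test} no such $x$ is
homologically radical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
The orbit category of $G$ on all $p$-subgroups is $p$-orbital. Indeed, its
morphisms are surjective maps of $G$-sets. The quotient of $G/P$ by a
$p$-subgroup $Q/P\le N_G(P)/P$ is $G/Q$. For $P<T$, the group in (O3) for the
projection $G/P\to G/T$ is $N_T(P)/P\ne1$.

The first two assertions now follow from Theorems~\ref{orbital}(3)
and~\ref{main}. For the last one, extend $F$ to $(\bO_\cC)_+$ and apply
Theorem~\ref{orbital}(2) to its subcategories $\bO_\cC$ and $\bO_{\cC'}$.
\end{proof}

\section{The case of a fusion system}\label{fusionsec}

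Let $\cF$ be a saturated fusion system over a discrete $p$-toral group $S$.
The morphisms from $P$ to $T$ in $\bO(\cF^c)$ are the elements of
$\Inn(T)\backslash\Hom_\cF(P,T)$. A subgroup $P$ is radical if
$O_p(\Out_\cF(P))=1$. Besides the saturation axioms, we use the following
results from \cite{BLO3}.
\begin{enumerate}
\item[(F1)] The morphism sets of $\bO(\cF^c)$ are finite, and $P<T\le S$
implies $P<N_T(P)$ (Lemmas 2.5 and 1.8).
\item[(F2)] Overgroups of centric subgroups are centric. If $P\le T$ is
centric and $\psi,\psi'\in\Hom_\cF(T,S)$ agree on $P$, then $\psi=\psi'c_z$
for some $z\in Z(P)$ (Propositions 2.7 and 2.8).
\item[(F3)] There is a full subcategory
$\bO(\cF^{c\bullet})\subseteq\bO(\cF^c)$ with finitely many isomorphism
classes, which contains $\bO(\cF^{cr})$. Its inclusion has a left adjoint
$P\mapsto P^\bullet$, and restriction to it preserves higher limits
(Section 3 and Proposition 5.2).
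\end{enumerate}

\begin{proposition}\label{fusionorbital}
The category $\bO(\cF^c)$ satisfies {\rm(O1)--(O3)}, and $\bO(\cF^{c\bullet})$
is $p$-orbital.
\end{proposition}

\begin{proof}
Axiom (O1) follows from (F2). The group in (O3) for $[\varphi]\colon P\to T$
is $\varphi^{-1}\Out_T(\varphi P)\varphi$. As $\varphi P$ is centric, this is
isomorphic to $N_T(\varphi P)/\varphi P$. It is a finite $p$-group, and is
nontrivial if $\varphi P\ne T$, by (F1).

For (O2), let $Q\le\Out_\cF(P)$ be a $p$-subgroup. After conjugating in $\cF$
we may assume that $P$ is fully normalized and $Q\le\Out_S(P)$. Let
$\tilde Q\le N_S(P)$ be the preimage of $Q$. The class of the inclusion
$P\to\tilde Q$ is fixed by $Q$. Suppose $[\varphi]\colon P\to T$ is also fixed
by $Q$. Centric subgroups are fully centralized, so the extension axiom
extends $\varphi$ to $\bar\varphi\colon\tilde Q\to S$. Each element of
$\bar\varphi(\tilde Q)$ acts on $\varphi P$ like an element of
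$N_T(\varphi P)$, and $C_S(\varphi P)\le\varphi P$. Hence
$\bar\varphi(\tilde Q)\le T$. The factorization is unique by (O1), so
$\tilde Q$ is the required quotient.

Axioms (O1) and (O3) pass to full subcategories. By (F3), $\tilde Q^\bullet$
is a quotient in $\bO(\cF^{c\bullet})$ whenever $P$ lies in that subcategory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fusion}]
(1) The first isomorphism is Corollary~\ref{quot}. Homologically radical
objects are radical. So by (F3) and Theorem~\ref{orbital}, restriction to
$\bO(\cF^{cr})$ preserves higher limits, and this category has finite
cohomological dimension. It is equivalent to a finite category, and
Theorem~\ref{main} applies to it.

(2) The three conditions of Theorem~\ref{main} are equivalent for
$\D=\bO(\cF^c)$, and by (1) they hold if $\cF$ is saturated. Conversely,
assume (b). By \cite[Thm.~I.3.10]{AKO}, a fusion system generated by morphisms
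between centric subgroups is saturated provided that every centric subgroup is
conjugate to a subgroup $P$ with these two properties:
\begin{itemize}
\item $\Out_S(P)$ is a Sylow $p$-subgroup of $\Out_\cF(P)$;
\item every $\cF$-isomorphism $\chi\colon P'\to P$ extends in $\cF$ to
$N_\chi=\{g\in N_S(P')\mid\chi c_g\chi^{-1}\in\Aut_S(P)\}$.
\end{itemize}

Let $P$ be centric and let $Q\le\Out_\cF(P)$ be a $p$-subgroup. An object
$[\varphi]\colon P\to T$ of $P\dn\D$ is fixed by $Q$ exactly when
$\varphi Q\varphi^{-1}\le\Out_T(\varphi P)$. By (b) such an object exists.
Taking $Q$ to be Sylow gives a conjugate of $P$ with the first property.

For a fixed object $[\varphi]$, let $T_\varphi\le N_T(\varphi P)$ be the
preimage of $\varphi Q\varphi^{-1}$. It has order $|P||Q|$, as $\varphi P$ is
centric. If $\psi\in\Hom_\cF(T,T')$, then $\psi(T_\varphi)\le T'_{\psi\varphi}$,
and equality holds by comparing orders. Now $(P\dn\D)^Q$ is connected by (b).
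So for any two of its objects $[\varphi]$ and $[\varphi']$, the map
$\varphi'\varphi^{-1}$ extends to an $\cF$-isomorphism
$T_\varphi\to T'_{\varphi'}$. Given $\chi\colon P'\to P$, apply this with
$Q=\chi\Out_{N_\chi}(P')\chi^{-1}$, with $\varphi=\chi^{-1}\colon P\to S$, and
with $\varphi'$ the inclusion of $P$ in $S$. Then $T_\varphi=N_\chi$, which
gives the second property.
\end{proof}

\section{The Steinberg complex and radical chains}\label{steinberg}

Let $W$ be a finite group. A \emph{radical chain} of length $n$ in $W$ is a
chain of $p$-subgroups $1=Q_0<Q_1<\dots<Q_n$ such that
\[
Q_i=O_p\bigl(N_W(Q_0)\cap\dots\cap N_W(Q_i)\bigr)\qquad(0\le i\le n).
\]
Let $\Rad_n(W)$ be the $W$-set of these chains. It is empty if $O_p(W)\ne1$.

\begin{proposition}\label{radst}
The complex $\Sigma\St_*(W)$ is chain homotopy equivalent over $\Zp W$ to a
complex whose $n$th term is $\Zp[\Rad_n(W)]$.
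\end{proposition}

\begin{proof}
We use induction on $|W|$. If $O_p(W)\ne1$, then $\Sp(W)$ is equivariantly
contractible through $H\le HO_p(W)\ge O_p(W)$. So assume $O_p(W)=1$.

In degree $n$, the normalized complex $\Sigma\St_*(W)$ has as basis all chains
$1<Q_1<\dots<Q_n$ of $p$-subgroups. Filter it by starting with the degree zero
part and then adjoining chains in decreasing order of $|Q_1|$. The quotients
are $\Zp$ and sums of the complexes
\[
\Ind_{N_W(Q)}^W\Sigma^2\tilde C_*(|\Sp(W)_{>Q}|),
\]
one for each conjugacy class of $p$-subgroups $Q\ne1$. The map
$H\mapsto N_H(Q)/Q$ is an $N_W(Q)$-homotopy equivalence from $\Sp(W)_{>Q}$ to
$\Sp(N_W(Q)/Q)$ \cite[Prop.~6.1]{Qu}. The radical chains of length $n$ in $W$
with $Q_1=Q$ correspond to the elements of $\Rad_{n-1}(N_W(Q)/Q)$. The
inductive hypothesis and Lemma~\ref{replace} finish the proof.
\end{proof}

\begin{theorem}\label{model}
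Let $\D$ be $p$-orbital, or $\bO_\cC$ as in \eqref{grodal}, or $\bO(\cF^c)$ for
a saturated fusion system over a discrete $p$-toral group. Then $\hl*\D F$ is
the cohomology of a complex, natural in $F$, whose $n$th term is
\[
\bigoplus_{[x]}\ \bigoplus_{[\rho]\in\Rad_n(\Aut(x))/\Aut(x)}F(x)^{N(\rho)}.
\]
Here $N(\rho)\le\Aut(x)$ is the stabilizer of $\rho$.
\end{theorem}

\begin{proof}
Let $\D$ be $p$-orbital. By Lemma~\ref{filter}, Proposition~\ref{radst} and
Lemma~\ref{replace}, $K_*$ is chain homotopy equivalent to a complex with terms
$\bigoplus_{[x]}\Ind_x\Zp[\Rad_n(\Aut(x))]$. Apply $\Hom(-,F)$ and use
Theorem~\ref{orbital}(1).

In the other two cases, pass to $(\bO_\cC)_+$ by right Kan extension, or to
$\bO(\cF^{c\bullet})$ by restriction. The higher limits do not change, by
Theorem~\ref{orbital}(2) and (F3). The displayed sum does not change either,
since the objects added or removed have $O_p(\Aut(x))\ne1$.
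\end{proof}

\section{Vanishing above the rank}\label{ranksec}

Theorem~\ref{vanishing} rests on the following result in group theory.

\begin{theorem}\label{rank}
Let $P\ne1$ be a discrete $p$-toral group, for instance a finite $p$-group,
and let $W\le\Out(P)$ be finite. Then every radical chain in $W$ has length at
most $r(P)$.
\end{theorem}

We first prove a linear version. A \emph{form} consists of finite-dimensional
$\Fp$-vector spaces $V$ and $A\ne0$, an alternating bilinear map
$b\colon V\times V\to A$, and a map $q\colon V\to A$. We require that
\[
q=0\ \text{ if $p$ is odd},\qquad
q(u+v)=q(u)+q(v)+b(u,v)\ \text{ if }p=2.
\]
Let $w(V)$ be the largest dimension of a subspace on which both $b$ and $q$
vanish. Orthogonality refers to $b$, and $\rad V=V^\perp$. Note that $q$ is
linear on $\rad V$. A group acts on a form if it acts linearly on $V$ and $A$
so that $b$ and $q$ are equivariant. We write $\ell_W(M)$ for the composition
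length of an $\Fp W$-module $M$.

\begin{proposition}\label{linear}
Let $W_0\ge W_1\ge\dots\ge W_n$ be finite groups with
\[
O_p(W_0)<O_p(W_1)<\dots<O_p(W_n)=T.
\]
Let $W_0$ act on a form $(V,A)$ and on a finite-dimensional $\Fp$-vector space
$M$, and assume that no nontrivial $p'$-element acts trivially on
$V\oplus A\oplus M$. Put
\[
\mu=\dim A+w(V)-\dim q(\rad V)^T+\bigl(\dim M-\ell_{W_0}(M)\bigr).
\]
Then $n\le\mu$ if $p=2$, and $n\le\mu-1$ if $p$ is odd.
\end{proposition}

\begin{proof}
For $n=0$, note that $\mu\ge\dim A-\dim q(\rad V)$. This is nonnegative, and
it is positive if $p$ is odd. For $n>0$ we use induction. It suffices to find
a triple $(V,A,M)$ satisfying the hypotheses for $W_1\ge\dots\ge W_n$, with a
smaller value of $\mu$. We use freely that a $p'$-element which acts trivially
on a submodule and on the quotient acts trivially on the module. Also,
restriction to a subgroup cannot decrease composition length.

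\emph{A reduction.} Suppose that $V_0=\{v\in\rad V\mid q(v)=0\}$ is nonzero.
Replace $(V,A,M)$ by $(V/V_0,A,M\oplus V_0)$. The hypotheses are preserved and
$q(\rad V)$ is unchanged. The number $w$ drops by $\dim V_0$, while the last
term of $\mu$ grows by at most $\dim V_0-1$. So this reduction lowers $\mu$.
We may therefore assume that $q$ is injective on $\rad V$.

Put $Q=O_p(W_1)$, so that $Q\le T\le W_1$. Bars denote images in
$\GL(V)\times\GL(A)$. There are three cases.

\emph{Case 1: $\bar Q=1$.} The elements of $W_0$ acting trivially on $V$, on
$A$ and on all composition factors of $M$ form a normal $p$-subgroup of $W_0$.
This subgroup does not contain $Q$. So $Q$ acts nontrivially on some
composition factor $M'$. Then $(M')^Q$ is a proper nonzero $W_1$-submodule of
$M'$, and $\ell_{W_1}(M)>\ell_{W_0}(M)$. Thus the same triple has a smaller
$\mu$ for $W_1$.

\emph{Case 2: $\bar Q\ne1$ acts faithfully on $A$.} Take the triple
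\[
(V^Q,\ A^Q,\ M\oplus A/A^Q).
\]
Note that $A^Q\ne0$, and that $b$ and $q$ map $V^Q$ into $A^Q$. Let $x\in W_1$
be a $p'$-element acting trivially on this triple. Then $x$ acts trivially on
$A$, and hence so does $[\bar x,\bar Q]\le\bar Q$. Thus $\bar x$ centralizes
$\bar Q$, and $[V,x]$ is $Q$-invariant. Moreover
\[
[V,x]^Q\subseteq[V,x]\cap V^x=0.
\]
As $Q$ is a $p$-group, $[V,x]=0$, and so $x=1$. (This is the argument of
Thompson's $A\times B$ lemma.)

The first term of $\mu$ drops by $d=\dim A/A^Q\ge1$, the last grows by at most
$d-1$, and $w$ does not grow. Since $q$ is injective on $\rad V$, we have
$q(\rad V)^T=q((\rad V)^T)$. Also $(\rad V)^T\subseteq\rad(V^Q)$. Hence
$\dim q(\rad V)^T$ does not drop, and $\mu$ is lowered.

\emph{Case 3: the kernel $N$ of the action of $\bar Q$ on $A$ is nontrivial.}
The group $N$ is normal in $\bar W_1$, so $U=[V,N]\cap V^N$ is
$W_1$-invariant. If $g$ acts trivially on $A$ and fixes $u\in V$, then
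\begin{equation}\label{orth}
b(gv-v,u)=b(gv,gu)-b(v,u)=0\qquad\text{for all }v\in V.
\end{equation}
It follows that $U\subseteq U^\perp$. Take the triple $(U^\perp,A,M)$. By
\eqref{orth}, an element acting trivially on $A$ and on $U^\perp$ also acts
trivially on $V/U^\perp$. So the hypotheses hold. Since $w(U^\perp)\le w(V)$
and $\rad(U^\perp)\supseteq\rad V+U$, the number $\mu$ has not grown.

As $N$ is a nontrivial normal subgroup of $\bar T$, we can choose
$1\ne t\in N\cap Z(\bar T)$. The space $(t-1)V$ is nonzero and $T$-invariant,
so it contains a nonzero $T$-fixed vector $u=tv-v$. Clearly $u\in U$. If $u$
were in $\rad V$, then
\[
q(v)=q(tv)=q(v+u)=q(v)+q(u),
\]
contrary to the injectivity of $q$ on $\rad V$. Therefore $\rad(U^\perp)^T$
properly contains $(\rad V)^T$. If $q$ is injective on $\rad(U^\perp)$, then
$\dim q(\rad(U^\perp))^T>\dim q(\rad V)^T$, and $\mu$ is lowered. If it is
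not, we lower $\mu$ by applying the reduction to the new triple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}]
The preimage of $W$ in $\Aut(P)$ is locally finite, since $\Inn(P)$ is a
locally finite $p$-group. Choose a finite subgroup $W_0\le\Aut(P)$ mapping
onto $W$. The kernel of $W_0\to W$ is a $p$-group. Given a radical chain
$Q_0<\dots<Q_n$ in $W$, let $W_i\le W_0$ be the preimage of
$N_W(Q_0)\cap\dots\cap N_W(Q_i)$. Then $O_p(W_i)$ is the preimage of $Q_i$, so
these groups increase strictly. Replacing $P$ by a nontrivial finite
$W_0$-invariant subgroup on which $W_0$ acts faithfully, we may assume that
$P$ is finite.

By Thompson's critical subgroup theorem \cite[Thm.~5.3.11]{Go}, $P$ has a
characteristic subgroup $C$ such that $C_P(C)=Z(C)$, $C/Z(C)$ is elementary
abelian, and every nontrivial $p'$-automorphism of $P$ acts nontrivially on
$C$. Put $e=p$ for odd $p$ and $e=4$ for $p=2$. The group $[C,C]$ is central
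in $C$ and has exponent dividing $p$. So $\theta(x)=x^e$ is an endomorphism of
$C$. Let $E\ne1$ be its kernel. Each $\ker\theta^{j+1}/\ker\theta^j$ embeds
equivariantly in $E$. By coprime action, nontrivial $p'$-elements of $W_0$
therefore act nontrivially on $E$.

Let $A=\Omega_1(Z(E))$. It contains all commutators and all $p$th powers in
$E$. So $V=E/A$ and $A$ constitute a form, with $b$ induced by the commutator
and $q$ by the $p$th power map. No nontrivial $p'$-element of $W_0$ acts
trivially on $V\oplus A$. The preimage in $E$ of a subspace on which $b$ and
$q$ vanish is elementary abelian, so $\dim A+w(V)\le\rk P$.
Proposition~\ref{linear} with $M=0$ gives $n\le r(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
In case (i) the automorphism group of the object $P$ is
$\Out_\cF(P)\le\Out(P)$, and $P\ne1$. By Theorem~\ref{rank}, $P$ contributes
to the complex of Theorem~\ref{model} only in degrees at most
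$r(P)\le r(S)$. Both statements follow.

In case (ii) we filter $F$, and so may assume that it is concentrated on the
conjugates of one subgroup $P$. Put $W=N_G(P)/PC_G(P)\le\Out(P)$. By
\cite[Thm.~1.2]{Gr}, the higher limits of $F$ vanish unless $Z(P)$ is a Sylow
$p$-subgroup of $C_G(P)$ and $O_p(W)=1$, in which case
\[
\hl i{\bO_\cC}F\cong H^i(\Hom_W(\Sigma\St_*(W),F(P))).
\]
In that case $P\ne1$. The right side is then zero for $i>r(P)$, by
Proposition~\ref{radst} and Theorem~\ref{rank}.
\end{proof}

In the examples below, $G$ is a finite group with a normal $p$-subgroup $P$
such that $C_G(P)\le P$, and $W=G/P$. The functor concentrated on $P$ with
value $\Fp W$ falls under both cases of Theorem~\ref{vanishing}. By
\eqref{test}, its $i$th higher limit is $\tilde H^{i-1}(|\Sp(W)|;\Fp)$. For
$W=\GL_m(p)$ this is nonzero in degree $i=m-1$, by the Solomon--Tits theorem.
For $W=\SL_2(p)^m$ it is nonzero in degree $i=m$, because $|\Sp(W)|$ is
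homotopy equivalent to a join of $m$ sets of $p+1$ points
\cite[Prop.~2.6]{Qu}.

\begin{example}\label{sharp}
For $G=(\Z/p)^m\rtimes\GL_m(p)$ and $P=(\Z/p)^m$ we get
$\lim^{m-1}\ne0$. So the bound $r(P)$ is attained for odd $p$.

For $p=2$, let $G$ be the product of $m$ copies of the binary octahedral group
and let $P=Q_8^m$. Then $W=\SL_2(2)^m$ and $\rk P=\rk S=m$, and
$\lim^m\ne0$. So both bounds are attained.
\end{example}

\begin{example}\label{odd}
By a theorem of Olshanskii \cite{Os}, there is a constant $c$ such that for
each $m$ some finite $3$-group $T$ of rank at most $c\sqrt m$ maps onto
$(\Z/3)^m$. Let $T_0$ be the kernel. Since $\SL_2(3)=Q_8\rtimes\Z/3$, we can
form $H=Q_8^m\rtimes T$ with $H/T_0=\SL_2(3)^m$. Through this quotient, $H$
acts on the extraspecial group $E$ of order $3^{1+2m}$ and exponent $3$. Take
$G=E\rtimes H$ and $P=E\times T_0$. Then $\lim^m\ne0$, while
$\rk S\le m+1+c\sqrt m$. Hence for $p=3$ the bound $r(S)$ cannot be lowered by
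a constant factor.

The group $H$ itself has $3$-rank at most $c\sqrt m$. By \eqref{test}, a
functor on its orbit category concentrated on $T_0$ has $\lim^m\ne0$. So the
hypothesis on centralizers in Theorem~\ref{vanishing}(ii) cannot be dropped.

For any odd $p$, the group $G=((\Z/p)^2\rtimes\SL_2(p))^m$ has $p$-rank $2m$,
and $\lim^m\ne0$ for $P=(\Z/p)^{2m}$. Thus for $p\ge5$ the best bound in terms
of $\rk S$ alone lies between $\lfloor\rk S/2\rfloor$ and $\rk S-1$. We have
not determined it.
\end{example}

\end{document}
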